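# One equation and four trees: short proofs for pattern-avoiding rectangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asinowski and Banderier found the generating functions of ten classes of guillotine rectangulations by translating each class into permutations and solving a separate system for each. We derive all ten by hand from one scalar equation, without permutations. We also give a short bijective proof of their enumeration of vortex rectangulations. Their multivariate series for simple whirls follows, and turns out to be a product of four factors.

## 1. Statements and previous work

A *rectangulation* of size $n$ is a tiling of a rectangle by $n$ rectangles, called *cells*, no four of which meet at a point. A *segment* is a maximal line segment made of sides of cells and not contained in the boundary. There are $n-1$ segments, and they do not cross. Each end of a segment lies on the boundary or in the interior of a perpendicular segment. We count rectangulations up to strong equivalence: only the incidences, and their order along each segment and side, matter.

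A vertical segment has a *left branch* if a horizontal segment ends on it from the left. Right branches, and lower and upper branches of horizontal segments, are defined likewise. A *box* is a rectangle that is a union of cells. The patterns of [AB, MM] are as follows.

- $P_1$: four segments $a,b,c,d$, with the top end of $a$ on $b$, the right end of $b$ on $c$, the bottom end of $c$ on $d$, and the left end of $d$ on $a$.
- $P_3$: a vertical segment with a left branch below a right branch.
- $P_5$: a vertical segment with a left branch above a right branch.
- $P_7$: a box whose left side lies in a segment with a left branch and whose right side lies in a segment with a right branch.
- $P_2,P_4,P_6,P_8$: the reflections of $P_1,P_3,P_5,P_7$ in the line $y=x$.

The patterns $P_1$ and $P_2$ are called *windmills*. The main theorem of [AB] is the following.

**Theorem A.** *Let $F(t)$ count by size the rectangulations that avoid $P_1,\dots,P_4$ and the further patterns listed, and put $G=1+F$. In each case $F$ is algebraic.*

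1. *No further pattern:* $F=\dfrac{1-t-\sqrt{1-6t+t^2}}2$.

2. $P_5$: $\ tF^3+2tF^2+(2t-1)F+t=0$.

3. $P_7$:
$$\begin{aligned}&t^4(t-2)^2G^4+t(t-2)(4t^3-7t^2+6t-1)G^3\\&+(2t^4-t^3-2t^2+5t-1)G^2-(4t^3-7t^2+6t-1)G+t^2=0.\end{aligned}$$

4. $P_5,P_6$: $\ F=\dfrac{1-3t+t^2-\sqrt{1-6t+7t^2-2t^3+t^4}}{2t}$.

5. $P_5,P_7$: $\ F=\dfrac{(1-t)(1-2t)-\sqrt{(1-t)(1-5t)}}{2t(2-t)}$.

6. $P_5,P_8$:
$$\begin{aligned}&t^8(t-2)^2G^4-t^3(t^2-3t+2)(t^5-7t^4+4t^3-6t^2+5t-1)G^3\\&-t(t-1)(4t^7-22t^6+37t^5-42t^4+53t^3-35t^2+10t-1)G^2\\&-(t-1)^2(5t^6-16t^5+15t^4-28t^3+23t^2-8t+1)G\\&-(t-1)^2(2t^5-5t^4+4t^3-10t^2+6t-1)=0.\end{aligned}$$

7. $P_7,P_8$:
$$F=\frac{t(1-16t+111t^2-434t^3+1045t^4-1590t^5+1508t^6-846t^7+252t^8-30t^9)}{(1-2t)^4(1-3t+t^2)^2(1-4t+2t^2)}.$$

8. $P_5,P_6,P_7$: $\ F=\dfrac{1-3t-t^2+2t^3-\sqrt{1-6t+7t^2+2t^3+t^4}}{2t^2(2-t)}$.

9. $P_5,P_7,P_8$: $\ F=\dfrac{t(1-t)(1-7t+16t^2-11t^3+2t^4)}{(1-4t+2t^2)(1-3t+t^2)^2}$.

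10. $P_5,\dots,P_8$: $\ F=\dfrac{t(1-2t)}{1-4t+2t^2}$.

This statement corrects three misprints in the arXiv text of [AB]. There, cases 3 and 6 have $F$ in place of $G$, which fails at orders $t^1$ and $t^0$ respectively. In case 7, the coefficient $111$ is printed as $11$, which would give $-94$ rectangulations of size 3.

A *vortex* is a rectangulation that avoids all eight patterns except possibly $P_2$. Let $C=1+tC^2$ be the Catalan series. The other principal result of [AB] was conjectured in [MM].

**Theorem B.** *Vortices have generating function $tC^2(1+t^2C^4)$.*

### Previous proofs

Case 1 of Theorem A is classical (see [ABP]), and cases 4 and 10 appear in [AM]. The only proof of all ten cases that I know of is in [AB]. It translates each class into pattern-avoiding separable permutations, sets up a system for each class, and eliminates unknowns, for which it suggests computer algebra. It gives arguments for three cases and lists the systems for the other seven.

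For Theorem B, [AB] reduces vortices to "simple whirls" by a nesting lemma, peeling, and case 10. It counts simple whirls by a generating tree. This leads to an equation with four catalytic variables, whose solution is guessed and then verified. Thomas [T] announced a bijection between simple whirls and quadruples of binary trees. That replaces the functional equation, but leaves the reduction to simple whirls.

### What is new

**Theorem A.** Decomposition along cuts is classical, and the words in Lemma 2 below are geometric versions of block decompositions in [AB]. The simplification is to solve each decomposition *for the series of its blocks*. This separates the horizontal restrictions from the vertical ones, and the ten systems become the single equation (1). A similar computation for one Catalan class appears in [AP].

**Theorem B.** We show that avoiding $P_3,\dots,P_8$ is equivalent to the existence of two perpendicular lines that together cross every segment. A vortex with a choice of such lines is a quadruple of plane trees. The use of four trees in this subject is due to [T]. Here they encode all vortices, so the proof needs no whirls, peeling, nesting lemma or case 10.

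We use one outside result. A *cut* is a segment joining two opposite sides. A rectangulation is *guillotine* if it is a single cell, or a cut splits it into two guillotine rectangulations. The standard fact is that *a rectangulation is guillotine if and only if it avoids $P_1$ and $P_2$* [ABP].

## 2. A criterion for $P_7$ and $P_8$

By a *line* we mean a horizontal or vertical line containing no segment or side.

**Lemma 1.** *The pattern $P_7$ occurs if and only if some horizontal line meets a segment with a left branch and, strictly further right, a segment with a right branch. The reflected statement holds for $P_8$.*

*Proof.* If $P_7$ occurs, take a line through its box. Conversely, choose two such segments as close together as possible on the line. The segments that the line meets between them have no branches, so each is a whole side of both adjacent cells. Hence the cells met between the two chosen segments form a box. ∎

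## 3. Proof of Theorem A

In this section all rectangulations avoid $P_1,\dots,P_4$. Put $u=1-t$.

### Words

Call a rectangulation with a horizontal cut a *stack*. Splitting a rectangulation along all its vertical cuts gives a word, each letter of which is a single cell $c$ or a stack. Every nonempty word arises exactly once, because avoiding $P_3$ dictates the gluing: on each cut, all left branches lie above all right branches. The empty word accounts for the $1$ in $G=1+F$.

Segments inside a letter keep their branches under gluing. A cut has a left (right) branch exactly when the letter on its left (right) is a stack.

Consider the following *vertical rules*:

- $\varnothing$: no restriction;
- $W$: avoid $P_5$;
- $H$: avoid $P_7$;
- $WH$: avoid both;
- $L$ (respectively $R$): no segment has a left (respectively right) branch.

Their reflections in $y=x$ are the *horizontal rules*, which we give the same names. Up to this reflection, the ten cases are the ten unordered pairs of rules from $\{\varnothing,W,H,WH\}$.

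Fix a vertical rule $v$ and a horizontal rule $h$. Let $G-1$ count the rectangulations that obey both, and let $D$ count the stacks among them. Let $S$ and $S'$ be the series $D$ for the pairs $(L,h)$ and $(R,h)$.

**Lemma 2.** *We have $1+D=\varphi_v(G)$, with $\varphi_v$ as in the table. Here $i,j\ge0$, all stacks obey $v$ and $h$, and the stacks $B_L$ and $B_R$ obey $L$ and $R$ respectively.*

| $v$ | Allowed words | $G$ | $\varphi_v(G)$ |
|---|---|---|---|
| $\varnothing$ | all | $\dfrac1{u-D}$ | $1+u-\dfrac1G$ |
| $W$ | no two adjacent stacks | $\dfrac{1+D}{1-t(1+D)}$ | $\dfrac G{1+tG}$ |
| $H$ | $c^i,\ c^iBc^j,\ c^iB_LB_Rc^j$ | $\dfrac1u+\dfrac{D+SS'}{u^2}$ | $u^2G+t-SS'$ |
| $WH$ | $c^i,\ c^iBc^j$ | $\dfrac1u+\dfrac D{u^2}$ | $u^2G+t$ |
| $L$ (or $R$) | $c^i,\ c^iB$ (or $Bc^i$) | $\dfrac{1+D}u$ | $uG$ |

*Proof.* A word obeys $h$ exactly when all its letters do, since every horizontal segment and every vertical line stays within one letter. The word lists for $\varnothing$, $W$, $L$ and $R$ are immediate from the description of the branches of a cut.

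For $H$ we apply Lemma 1. In $c^iBc^j$, the only cuts with branches are the left side of $B$, which has only right branches, and its right side, which has only left branches. So this word obeys $H$ exactly when $B$ does.

Now suppose a word obeys $H$ and has at least two stacks. Let $B$ be the first and $B'$ the last. The right side of $B$ has a left branch, and the left side of $B'$ has a right branch. These cuts meet every horizontal line through the rectangle, so they must be the same cut $s$. Since $s$ has branches on both sides, $B$ must obey $L$ and $B'$ must obey $R$. Conversely, in $c^iB_LB_Rc^j$ every segment with a left branch is at or to the right of $s$, and every segment with a right branch is at or to the left of $s$. So $H$ holds.

The list for $WH$ is the intersection of the lists for $W$ and $H$. The third column counts the listed words, using that $L$ and $R$ each imply $H$. The fourth column solves the third for $1+D$. ∎

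### The equation

Let $D^*$ count the members of the class that have a vertical cut. By reflection, $1+D^*=\varphi_h(G)$, where the auxiliary series are now those belonging to the rule $v$. A guillotine rectangulation with more than one cell has a horizontal or a vertical cut, but not both. Thus $G=1+t+D+D^*$, that is,

$$\boxed{\ \varphi_v(G)+\varphi_h(G)=G+u.\ }\tag{1}$$

The rest of the proof is substitution into (1).

### The auxiliary series

For both $v=L$ and $v=R$, equation (1) reads $\varphi_h(G)=tG+u$, and the stacks are counted by $uG-1$. Each row below determines this power series uniquely. Hence $S=S'$, and we call this series $S_h$. Put $q=1-3t+t^2$.

| $h$ | $\varphi_h(G)=tG+u$ becomes | Result for $S=S_h=uG-1$ |
|---|---|---|
| $L$ or $R$ | $(1-2t)G=u$ | $S=\dfrac{t^2}{1-2t}$ |
| $WH$ | $qG=1-2t$ | $S=\dfrac{t^2}q$ |
| $H$ | $qG=1-2t+S_L^2$ | $S=\dfrac{t^2+uS_L^2}q=\dfrac{t^2(1-4t+5t^2-t^3)}{(1-2t)^2q}$ |
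| $\varnothing$ | $G=1+tG^2$ | $t(S^2+t)=(1-3t)S$ |
| $W$ | $t^2G^2=u(uG-1)$ | $t^2(1+S)^2=u^3S$ |

### The ten cases

Put $w=1-u^2=t(2-t)$ and
$$M=wG^2-(1+t)G+1,\qquad N=twG^2-(1-3t+3t^2)G+1-2t.$$
Clearing denominators in (1) gives the following.

| Case | Rules | Equation (1) |
|---|---|---|
| 1 | $\varnothing,\varnothing$ | $G^2-(3-t)G+2=0$ |
| 2 | $W,\varnothing$ | $F=t(1+F)(1+F+F^2)$ |
| 3 | $H,\varnothing$ | $M+S_\varnothing^2\,G=0$ |
| 4 | $W,W$ | $tG^2-(1-t+t^2)G+u=0$ |
| 5 | $WH,\varnothing$ | $M=0$ |
| 6 | $W,H$ | $N+S_W^2(1+tG)=0$ |
| 7 | $H,H$ | $(1-4t+2t^2)F=t(1-2t)+2S_H^2$ |
| 8 | $WH,W$ | $N=0$ |
| 9 | $WH,H$ | $(1-4t+2t^2)F=t(1-2t)+S_{WH}^2$ |
| 10 | $WH,WH$ | $(1-4t+2t^2)F=t(1-2t)$ |

Case 2 is the stated cubic. Cases 7, 9 and 10 are the stated rational functions. The quadratic formula, with $G(0)=1$, gives cases 1, 4, 5 and 8.

In cases 3 and 6 the equations for $G$ and $S$ are both quadratic, so we even obtain $F$ in nested square roots. To recover the stated quartics, put $z=S^2$.

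*Case 3.* Squaring the equation for $S_\varnothing$ gives $t^2(z+t)^2=(1-3t)^2z$. Substituting $z=-M/G$ gives
$$t^2(M-tG)^2+(1-3t)^2GM=0.$$

*Case 6.* The equation $t^2(1+S)^2=u^3S$ can also be written $t^2(1-S)^2=(u^3-4t^2)S$. The product of the two forms is $t^4(1-z)^2=u^3(u^3-4t^2)z$. Substituting $z=-N/(1+tG)$ gives
$$t^4(1+tG+N)^2+u^3(u^3-4t^2)(1+tG)N=0.$$

Expanded in powers of $G$, these are exactly the two quartics in the statement. This proves Theorem A. ∎

## 4. Proof of Theorem B

This section uses only Lemma 1.

### Two lines cross every segment

Let $I$ be the intersection of the open $x$-ranges of all horizontal segments and sides. Let $J$ be the intersection of the open $y$-ranges of all vertical segments and sides. Call $K=I\times J$ the *core*. The horizontal and vertical axes through any point of $K$ together cross every segment.

**Lemma 3.** *A rectangulation avoids $P_3,\dots,P_8$ if and only if its core is nonempty.*

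*Proof.* In each of $P_4,P_6,P_8$, the top end of one vertical segment is no higher than the bottom end of another, so $J$ is empty. Likewise each of $P_3,P_5,P_7$ makes $I$ empty.

Conversely, suppose $K$ is empty. The set of six patterns is invariant under the symmetries of the square. So we may assume that $J$ is empty and, after a reflection, that some top end $p$ and some bottom end $p'$ satisfy $p\le p'$ in both coordinates.

Among all pairs $p\le p'$ in which $p$ is a top or right end of a segment and $p'$ is a bottom or left end, choose a closest pair. Neither point can lie on the boundary. So $p$ is interior to a segment $s$, and $p'$ is interior to a segment $s'$. Let $Q$ be the possibly degenerate rectangle with opposite corners $p$ and $p'$.

By minimality, the top or right end of $s$ is not $\le p'$. Hence the interior of $s$ contains the whole bottom or left side of $Q$. Similarly, the interior of $s'$ contains the whole top or right side of $Q$. Since segments do not cross, $s$ and $s'$ are parallel, say horizontal. Then $s$ has a lower branch at $p$, and $s'$ has an upper branch at $p'$. If $s=s'$, this is $P_4$ or $P_6$. Otherwise Lemma 1 gives $P_8$. ∎

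Suppose the core is nonempty. Then the vertical segments have distinct abscissae, and any two consecutive ones bound a common cell. Their left-to-right order is therefore the same in all equivalent drawings, and likewise for the horizontal segments. Stretch the axes so that the segments and sides lie at consecutive integer coordinates. This *standard drawing* depends only on the equivalence class.

A *pointing* is a choice of one unit square of the core in the standard drawing. We write $o$ for the midpoint of that square.

### Four trees

**Lemma 4.** *Pointed vortices with $m$ segments are in bijection with quadruples of rooted plane trees with $m$ edges in total.*

*Proof.* Start with any pointed rectangulation. The four half-axes from $o$ sort the segments and sides into four *families*, in the cyclic order west, north, east, south. Order each family from the outside inwards, so that its side comes first.

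The *parent* $f(s)$ of a segment $s$ is the segment or side on which its clockwise end lies. This is the top end for a west segment, the right end for north, the bottom end for east, and the left end for south. So $f$ maps the segments of each family into the next family.

*Step 1: pointed rectangulations correspond to quadruples of weakly increasing maps of this kind.* Consider the north-west quadrant. Let $a$ and $a'$ be west segments, with $a$ further out. If $a'$ rose higher than $a$, then $f(a)$ would cross $a'$ on its way from the axis to $a$. So $f$ is weakly increasing.

Conversely, suppose a weakly increasing map is given. Draw each west segment from the axis up to the level of its parent. Each north segment must then run westwards from the axis until it first meets the west side or a west segment rising above it. By monotonicity, it passes the top ends of all its children before it stops. So the quadrant can be completed in exactly one way. The four quadrants are independent, and together they form a rectangulation with $o$ in its core.

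*Step 2: the rectangulation is a vortex exactly when $f$ has no cycle.* By Lemma 3, only $P_1$ needs to be excluded. In an occurrence $a,b,c,d$ of $P_1$, the segment $b$ contains a top end, so it is a north segment. Similarly $c$ is east, $d$ is south and $a$ is west. Thus the occurrences of $P_1$ are exactly the 4-cycles of $f$. There are no other cycles: $f^4$ permutes the members of a cycle within one family and preserves their order, so it fixes them.

*Step 3: acyclic maps correspond to quadruples of plane trees.* An acyclic $f$ is the parent map of a forest rooted at the four sides. Ordering siblings as in their family gives four plane trees, with one edge for each segment.

Conversely, take four plane trees rooted at the four sides. The family of each non-root vertex is forced, since it precedes the family of its parent. The order within a family is forced too. The root comes first, siblings compare as in their tree, and any other two vertices compare as their parents do. This is the total order by depth and then from left to right, since vertices of the same family and depth lie in the same tree. It makes $f$ weakly increasing. ∎

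Plane trees are counted by $C$. So the numbers $p_n$ of pointed vortices of size $n$ satisfy $\sum p_nt^n=tC^4$.

### Forgetting the point

A segment that meets the core traverses it completely. It also has no branches, because no horizontal segment ends at an abscissa in $I$ and no vertical segment ends at a height in $J$. Since segments do not cross, the core is a single row or a single column of unit squares.

Each vortex has exactly one pointing at the first square, meaning the leftmost or lowest. In any other pointing, exactly one of the left and lower sides of the chosen square lies on a segment through the core. Erasing that segment leaves a pointed vortex with one cell fewer.

Conversely, in any pointed vortex we may split the cell containing $o$ by a new segment, either just left of $o$ or just below $o$. The point $o$ stays in the core, and the new segment passes through the core. It has no branches, so it creates no windmill. After restandardising the drawings, erasing and splitting are mutually inverse.

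Hence there are $p_n-2p_{n-1}$ vortices of size $n$, and their generating function is
$$t(1-2t)C^4.$$
Finally, $tC^2=C-1$ gives $1+t^2C^4=C^2-2(C-1)=(1-2t)C^2$. This proves Theorem B. ∎

## 5. Simple whirls

The remaining theorem of [AB] was not needed above, but it follows from the same bijection.

A vortex is *peelable* if some cell touches two opposite sides. A *simple whirl* is a non-peelable vortex with exactly one windmill, which encloses a single cell. A windmill has one segment in each family, so it surrounds $o$. A simple whirl therefore has exactly one pointing.

The *signature* $(s_1,\dots,s_4)$ of [AB] counts, for each side, the cells along the preceding half-axis that touch that side. Each non-central cell along a half-axis has a segment of that family as its whole inner side. So the $s_i$ are the numbers of children of the four roots.

**Corollary.** *The generating function of simple whirls, with $t$ marking size and $x_i$ marking $s_i$, is*
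$$\Phi=t^5\prod_{i=1}^4\frac{x_i}{1-tx_iC}.$$
*In particular, simple whirls are counted by $t^5C^4$.*

*Proof.* Call a pointed vortex *full* if every side has a child. We first show that full means non-peelable. The single cell is peelable and not full, so assume there is a segment.

A peelable vortex has a cut, say in the east family. Then no north segment reaches the east side, so the vortex is not full. Conversely, if the vortex is not full, we may rotate it so that the north side has a child and the west side has none. The outermost west segment then reaches the north side. It also reaches the south side, since a south segment passing under it would end on the west side. So the cell on its left touches two opposite sides.

Let $g$ be the anticlockwise parent map. By the mirror images of Steps 1 and 2, $g$ is weakly increasing and its cycles are the occurrences of $P_2$. By monotonicity these cycles are nested. In a full vortex, $g$ sends no segment to a side: for example, a north segment reaching the west side would cross a west segment reaching the north side. So $g$ has a cycle.

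The inside of the outermost cycle is a pointed vortex, and erasing it leaves a simple whirl with the same root degrees. Conversely, insert any pointed vortex into the central cell of any simple whirl, identifying the two points $o$. Then $o$ remains in the core and $f$ remains acyclic, so the result is a full pointed vortex. These operations are mutually inverse.

By Lemma 4, counting full pointed vortices by segments and root degrees gives
$$\prod_{i=1}^4\frac{tx_iC}{1-tx_iC}=\frac{\Phi}{t}\,C^4.\qquad∎$$

In [AB] this series is written as $t^5\big(\beta-\sqrt{\beta^2-4\alpha e_4^2}\big)/(2\alpha)$. Here $e_k$ is the $k$-th elementary symmetric polynomial in the $x_i$, and
$$\alpha=\prod_i(1-x_i+tx_i^2),\qquad \beta=e_4\big(2-e_1+(1-2t)e_2-(1-3t)e_3+(1-4t+2t^2)e_4\big).$$
To compare the two forms, let $y=tC$ and $\bar y=1-y$, so that $y\bar y=t$. Put $\Pi=\prod_i(1-x_iy)$ and $\bar\Pi=\prod_i(1-x_i\bar y)$. Then $\alpha=\Pi\bar\Pi$ and $\beta=e_4(\Pi+\bar\Pi)$. Taking the square root to be $e_4(\Pi-\bar\Pi)$, their expression becomes $t^5e_4/\Pi=\Phi$.
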